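# Nearly root-n estimation of a finite endpoint in the Gumbel domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraga Alves and Neves stated a limit law for an estimator of a finite right endpoint in the Gumbel domain. In their examples its rate is a power of $1/\log n$. We construct an explicit estimator that is asymptotically normal with standard error $n^{-1/2+o(1)}$, on a nonparametric class containing all those examples. We determine the minimax rates over Hölder and Gevrey classes, up to constants in the exponent in the Gevrey case, and find the exact Gevrey threshold for the rate $n^{-1/2+o(1)}$. We also show that the hypotheses of the earlier limit theorem are inconsistent. Under its distributional assumptions alone, we give a strictly better estimator and show that no faster rate can be guaranteed.

## 1. Previous results

Let $X_1,X_2,\dots$ be i.i.d. with distribution function $F$ and right endpoint $\tau<\infty$. Write
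$$S=1-F,\qquad H=-\log S,\qquad U=(1/S)^{\leftarrow},\qquad q(t)=\tau-U(t),\qquad L=\log n .$$

Fraga Alves and Neves [1] assume that, for some functions $a>0$ and $A\to0$, with $A$ of constant sign,
$$\frac1{A(t)}\Big(\frac{U(tx)-U(t)}{a(t)}-\log x\Big)\to\frac{(\log x)^2}{2}\qquad(t\to\infty,\ x>0).\tag{1}$$
Their proof also uses that $A$ is asymptotically a multiple of $a/q$:
$$-A(t)q(t)/a(t)\to1+\beta.\tag{2}$$
Necessarily $\beta\ge0$ (see Section 6). Let $\mathcal S_\beta$ be the class of $F$ with $\tau<\infty$ that satisfy (1) and (2). The function called $q$ in [1] differs from ours by $o(a(t))$, which affects nothing below.

Their estimator is
$$\hat x=X_{n,n}+\frac1{\log2}\sum_{i=0}^{k-1}\log\Big(1+\frac1{k+i}\Big)(X_{n-k,n}-X_{n-k-i,n}),\qquad k\to\infty,\quad k/n\to0 .$$
Their main theorem, quoted from the arXiv version, assumes that $a(n)\sim a(n/k)$, that $\sqrt kA(n/k)=O(1)$, and that
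$$Q_n=\frac1{A(n/k)}\bigg(\int_{1/(2k)}^1\frac{U(\frac n{ks})-U(\frac n{2ks})}{q(n/k)}\,\frac{ds}s-\log2\bigg)$$
has a finite limit. It concludes that $(\hat x-\tau)/a(n/k)$ converges to a shifted Gumbel law. In their three examples, $\beta>0$ and $a(n)\asymp L^{-1-1/\beta}$.

Fraga Alves, Neves and Rosário [2] later proved that $\hat x$ is strongly consistent and found its limit law for a negative extreme value index. For index zero they refer to [1]. The likelihood theory of Hall [3] and its successors, such as [4], concerns polynomial tails. De Valk [5], de Valk and Cai [6] and Albert et al. [7] estimate high quantiles using regular variation in $\log t$. I know of no earlier polynomial rate, or minimax theory, for the endpoint over a nonparametric class in the Gumbel domain.

## 2. New results

### The model

Fix $\beta\ge0$ and $r,M>0$. We consider $F$ such that $H(\tau-r)\le M$ and, on $[\tau-r,\tau)$, the hazard rate $\lambda=H'$ has the form
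$$\lambda(\tau-u)=u^{-1-\beta}e^{\psi(u)}.\tag{3}$$
Both $\tau$ and the function $\psi$ are unknown. We use two scales of smoothness.

* The **Gevrey class** $\mathcal G_\nu$, $\nu\ge0$: $|\psi^{(j)}|\le M^{j+1}(j!)^{1+\nu}$ on $[0,r]$ for all $j\ge0$.
* The **Hölder class** $\mathcal H_s$, $s>0$: with $l=\lceil s\rceil-1$, the functions $\psi,\dots,\psi^{(l)}$ are bounded by $M$ on $[0,r]$, and $\psi^{(l)}$ is $(s-l)$-Hölder with constant $M$.

The case $\nu=0$ means that $\psi$ is analytic. For $\nu>0$ bump functions are allowed, so $\psi$ near $0$ is not determined by its values elsewhere.

For $\beta>0$ we have $\mathcal G_\nu\subset\mathcal S_\beta$ (see Section 3). For $\beta=0$ the model describes polynomial tails. The three examples of [1], with parameter $p>0$, have hazard rates
$$p\,u^{-1-p},\qquad \frac1{p\sin^2(u/p)},\qquad \frac{(\arcsin(u/p))^{-1-p}}{\sqrt{1-u^2/p^2}}.$$
They lie in $\mathcal G_0$ for suitable $r,M$, with $\beta=p,\,1,\,p$ respectively.

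### The estimator

Put $\hat V(y)=X_{n-\lceil ne^{-y}\rceil+1,\,n}$ for $0\le y\le L$. In Theorems 1 and 2 we split the sample. To avoid writing $\lfloor n/2\rfloor$, we suppose there are $2n$ observations. The first $n$ are used only to choose, through $\hat V$, a *window* $[\mu-w,\mu+w]$.

Let $N=\lceil n^{1/3}\rceil$ and
$$x_i=\mu+w\cos\frac{\pi i}N,\qquad \vartheta_i=\frac{\pi(i-\frac12)}N .$$
Let $R_i$ be the number of the last $n$ observations that exceed $x_i$, and let $K_i=R_i-R_{i-1}$. For an integer $m\ge2$ define
$$\hat\ell_i=\log\frac{\log(R_i/R_{i-1})}{x_{i-1}-x_i},\qquad \hat C_j=\frac jN\sum_{i=1}^N\hat\ell_i\cos j\vartheta_i,\qquad \hat z=\frac{\hat C_{m-1}+\hat C_{m+1}}{2\hat C_m}.$$
The estimator and its standard error are
$$\hat\tau=\mu+w\hat z,\qquad \hat\sigma=\frac{w}{2|\hat C_m|}\Big(\sum_{i=1}^N\frac{g_i(\hat z)^2}{K_i}\Big)^{1/2},$$
where
$$Ng_i(z)=(m-1)\cos((m-1)\vartheta_i)+(m+1)\cos((m+1)\vartheta_i)-2zm\cos(m\vartheta_i).$$
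Undefined statistics are given an arbitrary value. In our theorems this happens with probability tending to zero.

**Theorem 1 (limit law).** *Let $\beta,\nu\ge0$ with $\beta\nu<1$. Take $m=\lceil L\rceil$ and the window $[\hat V(L/\log^2L),\,\hat V(L/\log L)]$. Then, uniformly over $\mathcal G_\nu$,*
$$\frac{\hat\tau-\tau}{\hat\sigma}\xrightarrow{d}\mathcal N(0,1),\qquad \frac{\log\hat\sigma}{\log n}\xrightarrow{P}-\frac12 .$$

This gives asymptotically exact confidence intervals of length $n^{-1/2+o_P(1)}$. The procedure needs no knowledge of $\beta,\nu,r,M$ and uses a vanishing fraction of upper order statistics. Since $\beta=0$ is allowed, it does not require a choice between the Gumbel and Weibull domains.

Call $\varepsilon_n$ *attainable* on a class if $\sup_FP_F(|T_n-\tau|>\varepsilon_n)\to0$ for some estimators $T_n$. Call it *unattainable* if this supremum has lower limit at least $1/2$ for all estimators.

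**Theorem 2 (minimax rates).** *Let $\beta>0$ and $\gamma=\beta(2+\nu)/(2\beta+1)$. The following holds with constants $c,C>0$ depending only on the class.*

| Class | Unattainable | Attainable |
|---|---|---|
| (i) $\mathcal G_\nu$, $\beta\nu<1$ | $n^{-1/2}\exp(cL^\gamma)$ | $n^{-1/2}\exp(CL^\gamma)$ |
| (ii) $\mathcal G_\nu$, $\beta\nu=1$ | $n^{-1/2+c}$ | $n^{-c}$ |
| (iii) $\mathcal G_\nu$, $\beta\nu>1$ | $\exp(-CL^{1/(\beta\nu)})$ | $\exp(-cL^{1/(\beta\nu)})$ |
| (iv) $\mathcal H_s$ | $cL^{-(1+s)/\beta}$ | $CL^{-(1+s)/\beta}$ |

*Each upper bound is attained by $\hat\tau$ with a suitable window and $m$.*

In (i) we have $\gamma<1$. So $n^{-1/2+o(1)}$ is attainable on $\mathcal G_\nu$ exactly when $\beta\nu<1$, and this condition in Theorem 1 is sharp. By (iv), smoothness $s>\beta$ already suffices to beat the rate $L^{-1-1/\beta}$ stated in [1].

The last theorem adds no smoothness to (1) and (2), and uses no sample splitting. Put $Z(h)=\hat V(Le^{-h})$, so that $Z(0)=X_{n,n}$. Let $\hat h$ be the largest $h\in\{1,\frac12,\frac14,\dots\}$ such that
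$$Z(h)-Z(2h)\le2\,(Z(0)-Z(h)).\tag{4}$$
It exists because $Z(h)=Z(2h)$ for small $h>0$. Define
$$\tilde\tau=Z(0)+\frac{(Z(0)-Z(\hat h))^2}{2Z(\hat h)-Z(0)-Z(2\hat h)} .$$

**Theorem 3 (the setting of [1]).**

*(a) Assume (1) and $a(n)\sim a(n/k)$. Then $(\hat x-\tau)/q(n)\to-1$ and $(\hat x-\tau)/a(n/k)\to-\infty$ in probability. If also $\sqrt kA(n/k)=O(1)$, then $|Q_n|\to\infty$. Thus the hypotheses of the main theorem of [1] are never all satisfied.*

*(b) For every $\beta\ge0$ and every $F\in\mathcal S_\beta$, we have $(\tilde\tau-\tau)/q(n)\to0$ in probability.*

*(c) Let $\beta\ge0$, let $0<\varepsilon_n\to0$, and let $T_n$ be any estimators. There is $F\in\mathcal S_\beta$ with $a(n)/q(n)=O(L^{-1/2})$ such that*
$$\limsup_nP_F\big(|T_n-\tau|>\varepsilon_nq(n)\big)=1 .$$

Taking $\varepsilon_n=L^{-1/4}$ in (c) shows that no estimator has error $O_P(a(n))$ throughout $\mathcal S_\beta$. Some additional assumption, such as the smoothness in Theorems 1 and 2, is therefore necessary. All results are asymptotic, and I make no claim about moderate sample sizes.

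**Credit for methods.** The estimator $\hat\tau$ adapts the classical ratio method for locating a singularity from series coefficients (Darboux, Domb–Sykes). Using a logarithmic degree for noisy extrapolation appears in Demanet and Townsend [8]. The estimator $\tilde\tau$ is Aitken's $\Delta^2$ process, applied at geometrically spaced levels of the kind used in [5]. The lower bounds in Theorem 2 use Le Cam's two-point method [9, Ch. 2].

## 3. Preliminaries and the basic expansion

In Sections 3–5, $c$ and $C$ denote positive constants depending only on the class. "With high probability" means with probability tending to one. Put $V(y)=U(e^y)$ and $D(y)=\tau-V(y)$. We may take $X_i=V(E_i)$, with $E_i$ i.i.d. standard exponential.

**Lemma 4.** *We have $\hat V(y)=V(y+\zeta_n(y))$, where $\zeta_n^*=\sup_{0\le y\le L}|\zeta_n(y)|$ is $O_P(1)$ and has a law not depending on $F$.*

*Proof.* Jointly in $j$, the variables $E_{n-j+1,n}$ are distributed as $\log(\Gamma_{n+1}/\Gamma_j)$, where $\Gamma_j$ are the partial sums of standard exponentials. By the strong law, $\sup_j|\log(\Gamma_j/j)|<\infty$ almost surely. Finally, $|\log(n/j)-y|\le\log2$ for $j=\lceil ne^{-y}\rceil$. ∎

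In model (3), for $y>M$ we have $H(V(y))=y$ and $V'=D^{1+\beta}e^{-\psi(D)}$. Integrating (3) with $|\psi|\le M$ gives, uniformly as $y\to\infty$,
$$D(y)\asymp y^{-1/\beta},\quad V'(y)\asymp y^{-1-1/\beta}\quad(\beta>0);\qquad -\log D(y)\asymp y\quad(\beta=0).\tag{5}$$
On $\mathcal G_\nu$ we also have $V''/V'=-(1+\beta-D\psi'(D))V'/D$. For $\beta>0$, Taylor's formula then gives (1) and (2) with $a(e^y)=V'(y)$ and $A(e^y)=V''(y)/V'(y)$.

To prove uniform statements, we allow $F$ to vary with $n$ within the class. We condition on arbitrary outcomes of the first half-sample in the event $\{\zeta_n^*\le\log L\}$, which has high probability. The window is then deterministic. Write
$$B=\mu+w,\qquad\delta=\tau-B,\qquad z=1+\delta/w=\cosh\kappa,\qquad C_j=(1+\beta)e^{-j\kappa},$$
with $\kappa>0$. Then
$$\tau=\mu+wz,\qquad C_{m-1}+C_{m+1}=2zC_m,\qquad \kappa\le\sqrt{2\delta/w}.\tag{6}$$

Let $I_i=(x_i,x_{i-1}]$, $p_i=P(X\in I_i)$ and $\pi_i=p_i/S(x_i)$. Define
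$$\xi_i(X)=\frac{\mathbf 1\{X\in I_i\}}{p_i}-\frac{\mathbf 1\{X>x_i\}}{S(x_i)},$$
and let $\bar\xi_i$ be its average over the second half-sample. The $\xi_i$ are centred, are bounded by $1/p_i$, and have variance $(1-\pi_i)/p_i$. They are uncorrelated: for $i<i'$, the function $\xi_{i'}$ is constant on $\{X>x_i\}$, and $\xi_i$ vanishes elsewhere.

**Lemma 5.** *Assume (3) with $|\psi|\le M$, and*
$$\delta+2w\le r,\qquad\min(\delta,w)\ge n^{-o(1)},\qquad H(B)\le L/7,\qquad2\le m\le2L.\tag{7}$$
*Suppose a polynomial $P$ of degree at most $m-2$ satisfies $|\psi(\tau-x)-P(x)|\le\epsilon\le1$ on the window. Then*
$$\sum_i1/p_i\le CLN^2e^{H(B)}/w,\qquad\max_i\pi_i\le n^{-1/3+o(1)}.\tag{8}$$
*With high probability, $\max_i|K_i/(np_i)-1|=o(1)$ and, for $j=m-1,m,m+1$,*
$$\Big|\hat C_j-C_j-\frac jN\sum_i\bar\xi_i\cos j\vartheta_i\Big|\le j\epsilon+e^{H(B)}n^{-2/3+o(1)},\tag{9}$$
$$|\hat C_j-C_j|\le j\epsilon+n^{-1/4}.\tag{10}$$

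*Proof.* The length of $I_i$ is
$$d_i=2w\sin\vartheta_i\,\sin\frac\pi{2N}\asymp \frac{w\min(i,N+1-i)}{N^2}.$$
On the window, $c\le\lambda\le n^{o(1)}$. Hence $p_i\ge cd_ie^{-H(B)}$ and $\pi_i\le\int_{I_i}\lambda\le n^{o(1)}/N$. This proves (8).

*Deterministic part.* Put
$$\ell_i=\log\Big(\frac1{d_i}\int_{I_i}\lambda\Big),\qquad\phi(x)=-(1+\beta)\log(\tau-x)+P(x).$$
Then $|\log\lambda-\phi|\le\epsilon$ and $|P|\le M+1$ on the window. Markov's polynomial inequality gives $|P'|\le(M+1)m^2/w$ and $|P''|\le(M+1)m^4/w^2$. So $\phi,\phi',\phi''$ are bounded by $n^{o(1)}$.

The point $x_i^*=\mu+w\cos\vartheta_i$ is within $O(N^{-2})$ of the midpoint $\mu+w\cos\vartheta_i\cos\frac\pi{2N}$ of $I_i$. Averaging the first-order Taylor expansion of $e^{\phi(x)-\phi(x_i^*)}$ over $I_i$ therefore gives
$$|\ell_i-\phi(x_i^*)|\le\epsilon+n^{o(1)}N^{-2}.$$
By the error bound for the midpoint rule,
$$\Big|\frac jN\sum_i\ell_i\cos j\vartheta_i-\frac j\pi\int_0^\pi\phi(\mu+w\cos\vartheta)\cos j\vartheta\,d\vartheta\Big|\le j\epsilon+n^{-2/3+o(1)}.\tag{11}$$
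The polynomial $P$ contributes nothing to this integral, since its degree is less than $j$. Also,
$$-\log(\cosh\kappa-\cos\vartheta)=\log2-\kappa+2\sum_{l\ge1}\frac{e^{-l\kappa}}l\cos l\vartheta,$$
because $\cosh\kappa-\cos\vartheta=\frac12e^\kappa|1-e^{-\kappa+\mathrm i\vartheta}|^2$. So the integral term in (11) equals $C_j$.

*Random part.* Let $e_i=L/\sqrt{np_i}$. By (8), $\sum_ie_i^2\le e^{H(B)}n^{-1/3+o(1)}\to0$. Consequently, using Cauchy–Schwarz for the second bound,
$$\frac1N\sum_ie_i^2\le e^{H(B)}n^{-2/3+o(1)},\qquad\frac1N\sum_ie_i\le e^{H(B)/2}n^{-1/3+o(1)}.\tag{12}$$
Put $\alpha_i=K_i/(np_i)-1$ and $\alpha_i'=R_i/(nS(x_i))-1$, so that $\bar\xi_i=\alpha_i-\alpha_i'$. Since $S(x_i)\ge p_i$, Chernoff's bound shows that $|\alpha_i|,|\alpha_i'|\le e_i$ for all $i$, except with probability at most $4Ne^{-L^2/3}$.

Let $f(t)=\log(-\log(1-t))$. The function $f(t)-\log t$ is Lipschitz on $(0,\frac12]$. Hence, on the event just described,
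$$\hat\ell_i-\ell_i=f\Big(\pi_i\frac{1+\alpha_i}{1+\alpha_i'}\Big)-f(\pi_i)=\bar\xi_i+O(e_i^2+\pi_ie_i).$$
Together with (8), (11) and (12), this proves (9). Then (10) follows from $|\bar\xi_i|\le2e_i$, (12) and $\frac13-\frac1{14}>\frac14$. ∎

On $\mathcal G_\nu$, the Taylor polynomial of $\psi$ at $0$ of degree $m-2$ gives
$$\epsilon\le M\big(M(\delta+2w)m^\nu\big)^{m-1}.\tag{13}$$

## 4. Proof of Theorem 1 and the upper bounds

**Proposition 6.** *Let $F\in\mathcal G_\nu$ and $m=\lceil L\rceil$. Assume (7) and*
$$\delta/w\to0,\qquad H(B)=o(L),\qquad M(\delta+2w)m^\nu\le1/e .$$
*Then $(\hat\tau-\tau)/\hat\sigma\to\mathcal N(0,1)$ in distribution, and with high probability*
$$cw\le\sqrt n\,\hat\sigma\le CL^{3/2}\exp\big(H(B)/2+m\sqrt{2\delta/w}\big).\tag{14}$$

*Proof.* By (13), $\epsilon=O(1/n)$. By (6), $C_m=n^{-o(1)}$. So (10) gives $\hat C_m/C_m\to1$ in probability, and $|\hat z-z|\le n^{-1/4+o(1)}$ with high probability.

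Write $g_i=g_i(z)$ and $W=\sum_ig_i\xi_i$. Let $\bar W$ be the sample average of $W$. By (6) and (9), with high probability,
$$\frac{2\hat C_m}w(\hat\tau-\tau)=\hat C_{m-1}+\hat C_{m+1}-2z\hat C_m=\bar W+O(n^{-2/3+o(1)}).\tag{15}$$

Put $v^2=\sum_ig_i^2/p_i$. Then $\operatorname{Var}W\sim v^2$. Since $|g_i|\le Cm/N$, (8) gives
$$v^2\le CL^3e^{H(B)}/w,\qquad\|W\|_\infty\le n^{1/3+o(1)}.$$
For a lower bound on $v$, use the orthogonality relation
$$\sum_i\cos j\vartheta_i\cos j'\vartheta_i=\tfrac N2\mathbf 1\{j=j'\}\qquad(1\le j,j'<N).$$
It gives $\sum_ig_i\cos((m+1)\vartheta_i)=(m+1)/2$, so $\sum_i|g_i|\ge1$. Since $\sum_ip_i\le1$, Cauchy–Schwarz gives $v\ge1$.

Thus $\|W\|_\infty=o(v\sqrt n)$, and Lindeberg's theorem gives $\sqrt n\,\bar W/v\to\mathcal N(0,1)$. The remainder in (15) is $o(v/\sqrt n)$.

Finally, $\hat\sigma=w\hat v/(2|\hat C_m|\sqrt n)$, where $\hat v^2=n\sum_ig_i(\hat z)^2/K_i$. We have
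$$\Big(\sum_i\frac{(g_i(\hat z)-g_i)^2}{p_i}\Big)^{1/2}\le\frac{2m|\hat z-z|}N\Big(\sum_i\frac1{p_i}\Big)^{1/2}=o_P(1).$$
Since $K_i/(np_i)\to1$ uniformly and $v\ge1$, it follows that $\hat v/v\to1$ in probability. This proves the limit law, and the bounds on $v$ give (14). ∎

**Proof of Theorem 1.** By Lemma 4, $H(B)\sim L/\log L$. If $\beta>0$, (5) gives
$$\delta\asymp(L/\log L)^{-1/\beta},\qquad\delta+2w\asymp(L/\log^2L)^{-1/\beta}.$$
If $\beta=0$, it gives $-\log\delta\asymp L/\log L$ and $-\log(\delta+2w)\asymp L/\log^2L$.

In both cases $\delta/w\to0$ and $\min(\delta,w)\ge n^{-o(1)}$. Also $(\delta+2w)L^\nu\to0$, because $\beta\nu<1$. So Proposition 6 applies, and both sides of (14) are $n^{o(1)}$. ∎

**Upper bound in Theorem 2(i).** Take $B=\hat V(L^\gamma)$, $w=c_0L^{-\nu}$ and $m=\lceil L\rceil$. Then $H(B)\sim L^\gamma$ and $\delta\asymp L^{-\gamma/\beta}$. The condition $\beta\nu<1$ gives $\gamma<1$ and $\gamma/\beta>\nu$. So Proposition 6 applies if $c_0$ is small. The identity
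$$1+\frac\nu2-\frac\gamma{2\beta}=\gamma\tag{16}$$
shows that $m\sqrt{\delta/w}\asymp L^\gamma$. Hence $|\hat\tau-\tau|\le L\hat\sigma\le n^{-1/2}e^{CL^\gamma}$ with high probability.

**Upper bounds in (ii)–(iv).** Take the window $[\hat V(L/16),\hat V(L/8)]$. By (5), $\delta\asymp w\asymp L^{-1/\beta}$, so $\kappa\le\kappa_0$ for a constant $\kappa_0$. Also $H(B)\le L/7$. Put $\eta=e^{\kappa_0m}((m+1)\epsilon+n^{-1/4})$. If $2\le m\le2L$ and $\eta\to0$, then (6) and (10) give, with high probability,
$$|\hat\tau-\tau|\le CL^{-1/\beta}\eta .$$

For (iv), fix an integer $m\ge s+1$. Taylor's formula gives $\epsilon=O(L^{-s/\beta})$, and the bound follows.

For (ii) and (iii), take $m=\lceil c_0L^{1/(\beta\nu)}\rceil$. Choose $c_0$ so small that, for large $n$,
$$M(\delta+2w)m^\nu\le e^{-\kappa_0-1},\qquad(\kappa_0+1)m\le L/4 .$$
Then (13) gives $\eta\le Cme^{-m}$, as required. ∎

## 5. Proof of the lower bounds in Theorem 2

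Let $F_0$ and $F_1$ be the continuous laws on $[-r,0]$ and $[-r,\Delta]$ with hazard rates
$$\lambda_0(x)=u^{-1-\beta},\qquad\lambda_1(x)=v^{-1-\beta}e^{\psi_1(v)},\qquad\text{where }u=-x,\quad v=u+\Delta .$$
We will choose $\Delta\to0$ and a function $\psi_1$ satisfying the bounds of the class on all of $[0,\infty)$. Then $H_1(\Delta-r)=O(\Delta)$, so both laws belong to the class for large $n$. Note that $S_0(-u)=C\exp(-u^{-\beta}/\beta)$.

It suffices to show that the total variation distance between the laws of the two samples tends to zero. Indeed, every estimator then satisfies
$$P_0(|T_n|>\Delta/3)+P_1(|T_n-\Delta|>\Delta/3)\ge1-o(1),$$
so $\Delta/3$ is unattainable.

### Cases (i) and (ii)

Let $\delta=L^{-\gamma/\beta}$, $\alpha=c_0L^{1+\nu/2}$ and $\Delta\le n^{-3/8}$. By (16), $\alpha\sqrt\delta=c_0L^\gamma$. Define the entire functions
$$\Phi(v)=\frac{\cos(\alpha\sqrt{v-\delta})}{\cosh(\alpha\sqrt\delta)},\qquad\psi_1(v)=(1+\beta)\Delta\,\frac{1-\Phi(v)}v .$$
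We have $\Phi(0)=1$, $|\Phi|\le1$ on $[0,\infty)$, and $|\Phi|\le2e^{-c_0L^\gamma}$ on $[\delta,\infty)$.

*Membership in the class.* If $v\ge0$ and $|\zeta-v|\le\rho$, then
$$\big(\operatorname{Im}\sqrt{\zeta-\delta}\big)^2=\tfrac12\big(|\zeta-\delta|-\operatorname{Re}(\zeta-\delta)\big)\le\delta+\rho .$$
Hence $|\Phi(\zeta)|\le e^{\alpha\sqrt\rho}$. For $j\ge1$, Cauchy's estimate with $\rho=(j/\alpha)^2$ gives
$$|\Phi^{(j)}|\le j!\,(e\alpha^2/j^2)^j\le(e\alpha^2)^j/j!\quad\text{on }[0,\infty).$$
Now use $(1-\Phi(v))/v=-\int_0^1\Phi'(tv)\,dt$ and the elementary inequality
$$x^j/(j!)^p\le\exp(px^{1/p})\qquad(x,p>0).\tag{17}$$
For all $j\ge0$ they give
$$\frac{|\psi_1^{(j)}|}{M^j(j!)^{1+\nu}}\le(1+\beta)\Delta\,e\alpha^2\exp\Big((2+\nu)(e\alpha^2/M)^{1/(2+\nu)}\Big).$$
For small $c_0$ and large $n$, the right side is at most $\Delta n^{1/8}\le M$.

*Distance.* Let $g=\log(\lambda_1/\lambda_0)$. By Fubini's theorem, $E_0H_i(X)=\int\lambda_iS_0=E_0(\lambda_i/\lambda_0)$. Also $g\le\psi_1\le M$. The Kullback–Leibler divergence therefore satisfies
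$$\mathrm{KL}(F_0,F_1)=E_0(-g+H_1-H_0)=E_0(e^g-1-g)\le CE_0g^2 .$$
We have
$$\frac g{1+\beta}=\frac\Delta v-\log\frac vu-\frac{\Delta\Phi(v)}v,\qquad\frac\Delta v\le\log\frac vu\le\frac\Delta u .$$
Hence
$$\frac{|g|}{1+\beta}\le\frac{\Delta^2}{u^2}+\frac\Delta u\Big(2e^{-c_0L^\gamma}+\mathbf 1\{u<\delta\}\Big).$$
Under $F_0$ all negative moments of $u$ are finite, and $P_0(u<\delta)=Ce^{-L^\gamma/\beta}$. By Cauchy–Schwarz, there is $c_1\in(0,\frac12]$ such that
$$\mathrm{KL}(F_0,F_1)\le C\big(\Delta^4+\Delta^2e^{-c_1L^\gamma}\big).$$
Take $\Delta=n^{-1/2}e^{c_1L^\gamma/4}$, which is at most $n^{-3/8}$ because $\gamma\le1$. Then $2n\,\mathrm{KL}\to0$, and Pinsker's inequality finishes the argument. In case (ii) we have $\gamma=1$, so $\Delta=n^{-1/2+c_1/4}$.

### Cases (iii) and (iv)

Let $\delta=(2\beta L)^{-1/\beta}$ and $\Delta\le\delta/8$. Let $\chi$ be smooth, equal to $0$ on $[0,\delta/2]$ and to $1$ on $[\delta,\infty)$. Put
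$$\psi_1(v)=-(1+\beta)\chi(v)f(v),\qquad f(v)=\log(1-\Delta/v),$$
with $\psi_1=0$ on $[0,\delta/2]$. Then $\lambda_1=\lambda_0$ on $[-r,-\delta]$. So the total variation distance between the samples is at most $2nS_0(-\delta)=O(1/n)$.

It remains to check membership. Cauchy's estimate on discs of radius $\delta/4$ gives
$$|f^{(j)}(v)|\le(8\Delta/\delta)\,j!\,(4/\delta)^j\qquad(v\ge\delta/2).\tag{18}$$

For (iv), take $\chi(v)=\chi_0(v/\delta)$ with a fixed cutoff $\chi_0$. Then $|\psi_1^{(j)}|\le C\Delta\delta^{-1-j}$ for $j\le\lceil s\rceil$. By interpolation, the Hölder constant is at most $C\Delta\delta^{-1-s}$. So $\Delta=c\delta^{1+s}$ is admissible.

For (iii), we use the infinite-convolution cutoff of [10, Theorem 1.3.5]. Put
$$K=2^{3+\nu}/M,\qquad J=\big\lceil(2K/(\nu\delta))^{1/\nu}\big\rceil,\qquad t_i=K(i+J)^{-1-\nu}.$$
Then $\sum_{i\ge1}t_i\le\delta/2$. Let $\chi$ be the distribution function of $\delta/2+\sum_it_iY_i$, with $Y_i$ i.i.d. uniform on $[0,1]$. Each differentiation turns one uniform convolution factor into a difference quotient. Since $\prod_{i\le j}(i+J)\le j!\,2^{j+J}$, we get
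$$|\chi^{(j)}|\le\frac{2^j}{t_1\cdots t_j}\le2^{(1+\nu)J}(M/2)^j(j!)^{1+\nu}.$$
By (17) and (18), $|f^{(j)}|\le\Delta e^{C\delta^{-1/\nu}}(M/2)^j(j!)^{1+\nu}$ on $[\delta/2,\infty)$. Leibniz's rule gives
$$|\psi_1^{(j)}|\le\Delta e^{C'\delta^{-1/\nu}}M^j(j!)^{1+\nu}.$$
So $\Delta=\exp(-2C'\delta^{-1/\nu})$ is admissible for large $n$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

Under (1), $(V(y+s)-V(y))/a(e^y)\to s$, locally uniformly in $s$ by monotonicity. Since $D(y)\ge V(y+s)-V(y)$ for every $s$, we get $a=o(q)$. It follows that $D(y+s)\sim D(y)$ locally uniformly in $s$; that is, $q$ is slowly varying.

### Part (a)

The weights in $\hat x$ are positive and sum to one. By Lemma 4,
$$0\le\hat x-X_{n,n}\le X_{n-k,n}-X_{n-2k,n}=O_P(a(n/k)),\qquad X_{n,n}=U(n)+O_P(a(n)).$$
Thus $\hat x-\tau=-q(n)+O_P(a(n))$, which gives the first two assertions.

Put $y_0=\log(n/k)$. A change of variables gives
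$$\int_{1/(2k)}^1\Big(U\big(\tfrac n{ks}\big)-U\big(\tfrac n{2ks}\big)\Big)\frac{ds}s=\int_L^{L+\log2}V-\int_{y_0-\log2}^{y_0}V=\big(q(n/k)-q(n)\big)\log2+O(a(n)).$$
Hence
$$|Q_n|\sim\frac{q(n)\log2}{q(n/k)\,|A(n/k)|}.$$
Potter's bound for slowly varying functions [11, Proposition B.1.9] gives $q(n)/q(n/k)\ge\frac12k^{-1/4}$ for large $n$. If $A(n/k)=O(k^{-1/2})$, then $|Q_n|\ge ck^{1/4}\to\infty$. ∎

### Part (b)

For integers $j$, let $\Delta_j=V(j+1)-V(j)$ and $b_j=D(j)/\Delta_j$. Then $b_j\sim q(e^j)/a(e^j)\to\infty$. Applying (1) at $x=e$ and $x=e^2$ gives $\Delta_{j+1}/\Delta_j=1+A(e^j)(1+o(1))$. Since $b_{j+1}=(b_j-1)\Delta_j/\Delta_{j+1}$, condition (2) yields
$$b_{j+1}-b_j\to\beta,\qquad\text{while}\qquad D(j+1)/D(j)=1-1/b_j.\tag{19}$$
In particular, $\beta\ge0$ and $b_j/j\to\beta$. Put $b=b_{\lfloor L\rfloor}$ and $\theta=L/b$, so that $\theta\to1/\beta\in(0,\infty]$.

*Step 1: for each fixed $K$, uniformly in $0\le h\le\min(2,K/\theta)$,*
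$$\frac{\tau-Z(h)}{q(n)}=e^{\theta h}+o_P(1).\tag{20}$$
For $\lfloor Le^{-h}\rfloor\le j\le L$ we have $b_j\sim j/\theta$ uniformly. If $\beta>0$, this follows from $b_j/j\to\beta$. If $\beta=0$, then $L-j\le Kb+1=o(L)$, so $j\sim L$, and $b_j\sim b$ by (19). Taking logarithms in (19) and summing,
$$\log\frac{D(Le^{-h})}{D(L)}=(1+o(1))\,\theta\,\big(h+O(1/L)\big)+o(1)=\theta h+o(1).$$
Lemma 4 and slow variation now give (20).

*Step 2: $\theta\hat h$ is bounded below with high probability.* Fix $c_0\in(0,\frac12]$ with $c_0<\lim\theta$. For large $n$ there is a dyadic $h\le1$ with $c_0/2<\theta h\le c_0$. By (20), for this $h$,
$$\frac{Z(h)-Z(2h)}{Z(0)-Z(h)}=e^{\theta h}+o_P(1).$$
Since $e^{1/2}<2$, inequality (4) holds with high probability, and so $\theta\hat h>c_0/2$.

*Step 3: $\theta\hat h$ is bounded above with high probability.* This is immediate if $\beta>0$. Let $\beta=0$, and consider all $h\le1$ with $t:=Lh\ge32b$. The levels $Le^{-2h}$ and $Le^{-h}$ differ by at least $t/e^2$.

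By Lemma 4, with high probability and simultaneously for these $h$, at least $t/8$ intervals $[j,j+1]$ lie between the two perturbed levels. Each such $j$ satisfies $j\ge L/8$ and $|j-L|\le3t$. So (19) gives $b_j\le b+o(t)\le t/16$, and therefore
$$\frac{\tau-Z(2h)}{\tau-Z(h)}\ge\exp\Big(\frac t8\cdot\frac{16}t\Big)>3 .$$
It follows that $Z(h)-Z(2h)>2(\tau-Z(h))\ge2(Z(0)-Z(h))$, so (4) fails. Hence $\theta\hat h<32$.

*Conclusion.* With high probability, $\rho=e^{\theta\hat h}$ lies in a fixed compact subset of $(1,\infty)$. By (20),
$$\frac{\tilde\tau-\tau}{q(n)}=-1+\frac{(\rho-1)^2+o_P(1)}{(\rho-1)^2+o_P(1)}+o_P(1)=o_P(1).\qquad∎$$

### Part (c)

Let $D_0(y)=(1+y)^{-1/\beta}$ if $\beta>0$, and $D_0(y)=e^{-\sqrt{1+y}}$ if $\beta=0$. Put $v_0=-D_0'$ and $b=D_0/v_0$. Thus $b(y)$ is $\beta(1+y)$ or $2\sqrt{1+y}$, and
$$v_0'/v_0=-(1+b')/b\sim-(1+\beta)/b .$$

For an increasing sequence $n_j$, write
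$$L_j=\log n_j,\qquad y_j=L_j+\log L_j,\qquad\eta_j=\sqrt{\varepsilon_{n_j}}.$$
Choose $n_j$ growing so fast that $\sum_j(\eta_j+1/L_j)<\infty$ and the intervals $[y_j,y_j+b(y_j)]$ are disjoint. On $[L_j,y_j+b(y_j)]$, both $b$ and $D_0$ vary by a bounded factor.

Fix a smooth nonzero function $\chi\ge0$ supported in $[0,1]$. For $\omega\in[0,1]^{\mathbb N}$ define
$$v_\omega(y)=v_0(y)\Big(1+\sum_j\omega_j\eta_j\,\chi\Big(\frac{y-y_j}{b(y_j)}\Big)\Big),\qquad V_\omega(y)=\int_0^yv_\omega .$$
Let $F_\omega$ be the law of $V_\omega(E_1)$. Since $\eta_j\to0$, we have, uniformly in $\omega$,
$$v_\omega\sim v_0,\qquad D_\omega\sim D_0,\qquad v_\omega'/v_\omega\sim-(1+\beta)/b .$$
Taylor's formula gives (1) and (2) with $a(e^y)=v_\omega(y)$ and $A(e^y)=v_\omega'(y)/v_\omega(y)$. So $F_\omega\in\mathcal S_\beta$, and $a(n)/q(n)\sim1/b(L)=O(L^{-1/2})$. The endpoint is
$$\tau_\omega=D_0(0)+\sum_j\omega_j\mu_j,\qquad\text{with constants }\mu_j\asymp\eta_jD_0(L_j).$$

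Now let the $\omega_j$ be i.i.d. uniform and independent of the $E_i$. The event $\{\max_{i\le n_j}E_i\le y_j\}$ has probability at least $1-1/L_j$. On this event the first $n_j$ observations do not depend on $\omega_j$. Given the $E_i$ and the other coordinates of $\omega$, the endpoint $\tau_\omega$ is uniform on an interval of length $\mu_j$. Hence
$$\int P_{F_\omega}\big(|T_{n_j}-\tau_\omega|\le\varepsilon_{n_j}D_\omega(L_j)\big)\,d\omega\le\frac1{L_j}+\frac{C\varepsilon_{n_j}D_0(L_j)}{\mu_j}\le\frac1{L_j}+C'\eta_j .$$
The right side is summable. So for almost every $\omega$ the integrand tends to zero as $j\to\infty$. Any such $F_\omega$ has the required property. ∎
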